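\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\grFrob}{grFrob}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\gr}{gr}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}\newcommand{\Sn}{\mathfrak S_n}\newcommand{\Bn}{\mathfrak B_n}
\newcommand{\OO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}
\newcommand{\x}{\mathbf x}\newcommand{\bb}{\mathbf b}\newcommand{\cc}{\mathbf c}
\newcommand{\mm}{\mathbf m}\newcommand{\fm}{\mathfrak m}\newcommand{\llambda}{{\bm\lambda}}

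\title{Bigraded multiplicities in the diagonal coinvariant rings of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coinvariant ring $R^{(2,0)}_{\Z_r\wr\Sn}$ of a wreath product acting on two sets of commuting variables. Its bigraded Frobenius series was found by Haiman for $r=1$ and is unknown for $r\ge2$. We give a formula, in terms of the operator $\nabla$, for the bigraded multiplicity of the irreducible character $\llambda$ whenever $n\le r+1$ and $|\lambda^{(0)}|+\dots+|\lambda^{(c)}|\le2c+2$ for all $c$. Neither bound can be raised.

For the hyperoctahedral group of any rank, we prove that Gordon's quotient contains the whole $\llambda$-isotypic component when $|\lambda^{(1)}|\le3$. This bound is also optimal. With three sets of variables, we show that the multiplicities determine the linear syzygies of all Veronese surfaces.
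\end{abstract}

\maketitle

\section{Introduction}

A finite group $G\subseteq GL_n$ has a coinvariant ring $R_G^{(k,j)}$ in $k$ commuting and $j$ anticommuting sets of variables. For the wreath products $G=\Z_r\wr\Sn$, the graded character of $R_G^{(1,0)}$ is due to Stembridge \cite{Ste}. That of the superspace ring $R_G^{(1,1)}$ was found by Bhattacharya, Corteel, Jiang, Lentfer, and Rhoades \cite{BCJLR}, following \cite{MRW,BR}.

Much less is known for two commuting sets. When $r=1$, Haiman \cite{H02} proved that the bigraded Frobenius series is $\nabla e_n$. When $r=2$, so that $G$ is the hyperoctahedral group $\Bn$, his computations \cite{H94} gave dimension $(2n+1)^n$ for $n\le3$, but $9^4+1$ for $n=4$ and $11^5+33$ for $n=5$. Gordon \cite{Gor} constructed a quotient of dimension $(2n+1)^n$, and Ajila--Griffeth \cite{AG} showed that it is proper for every $n\ge4$. When $r\ge3$, Griffeth \cite{Gri} gave a lower bound for the coinvariants of $V\oplus V^*$. That is a different ring from $R_G^{(2,0)}$, in which both sets of variables transform alike. As is pointed out in \cite{BCJLR}, for $r\ge2$ there has not even been a conjecture for the character of $R_G^{(2,0)}$.

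We determine this character in two ranges. Write $\nabla$ for the Macdonald eigenoperator with parameters $u,v$, and put
\[
\Phi_m[\x;u,v]:=\nabla e_m\Big[\frac{\x}{1-u}\Big],\qquad \Phi_0:=1 .
\]
Define a symmetric function in $r$ alphabets $\x^{(0)},\dots,\x^{(r-1)}$ by
\begin{equation}\label{eq:F}
\mathcal F_{n,r}:=\sum_{m=0}^n\Phi_m\Big[\sum_{i=0}^{r-1}q^i\x^{(i)};\,\frac tq,\,q^r\Big]\;
\Phi_{n-m}\Big[\sum_{i=0}^{r-1}t^i\x^{(i)};\,\frac qt,\,t^r\Big].
\end{equation}
Call an $r$-partition $\llambda$ \emph{sparse} if $|\lambda^{(0)}|+\dots+|\lambda^{(c)}|\le2c+2$ for $0\le c\le r-1$.

\begin{theorem}\label{thm:main}
Let $1\le n\le r+1$. For every sparse $r$-partition $\llambda$ of $n$,
\[
\big\langle\grFrob(R^{(2,0)}_{\Z_r\wr\Sn};q,t),\,s_\llambda\big\rangle=\langle\mathcal F_{n,r},\,s_\llambda\rangle .
\]
\end{theorem}

For fixed $n$, the theorem describes all but $O(r^{n-3})$ of the $r^n$ isotypic components for the subgroup $\Z_r^n$. Our second result holds in every rank.

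\begin{theorem}\label{thm:B}
Let $n\ge1$, and let $\llambda$ be a bipartition of $n$ with $|\lambda^{(1)}|\le3$. The surjection from $R^{(2,0)}_{\Bn}$ onto Gordon's quotient is an isomorphism on the $\llambda$-isotypic component. In particular, the multiplicity of $\llambda$ in $R^{(2,0)}_{\Bn}$ is
\[
s_{\lambda^{(0)\prime}}(1^n)\,s_{\lambda^{(1)\prime}}(1^{n+1}).
\]
\end{theorem}

The two thresholds have the same source. The relations of the ring lie in a larger module of splines, and the discrepancy is a cohomology group which vanishes when at most $r+1$ variables have nonzero color. This explains why the formula $(2n+1)^n$ first fails at $n=4$.

We do not determine the whole Frobenius series: the components outside these two ranges remain open. We do show that the bounds $r+1$ and $2c+2$ in Theorem~\ref{thm:main} are best possible (Proposition~\ref{prop:sharp}), and Haiman's computation for $\mathfrak B_4$ shows the same for the bound in Theorem~\ref{thm:B}. We also give combinatorial formulas for the bigraded Hilbert series in both ranges (Theorem~\ref{thm:Bfull} and Corollary~\ref{cor:forest}). Finally, we show that the problem for three or more commuting sets contains the problem of computing the linear syzygies of Veronese varieties (Proposition~\ref{prop:ver}).

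Several ideas are borrowed. Filtering by monomials in one set of variables, with layers counted by schedule numbers, is the approach of Carlsson--Oblomkov \cite{CO} to the case $r=1$. The congruences we use are modeled on those of Goresky--Kottwitz--MacPherson \cite{GKM} for affine Springer fibers; see also \cite{Kiv}. The Koszul complex in Proposition~\ref{prop:local} is a variant of Haiman's \cite{H02}. Coinvariants at singular points were considered earlier, as Weyl modules, by Feigin--Loktev \cite{FL}.

Section~\ref{sec:back} fixes notation and states the results we use. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:B} proves Theorem~\ref{thm:B}. Section~\ref{sec:limits} treats the Hilbert series and the limits of the formula.

\section{Background}\label{sec:back}

Inequalities between Hilbert series are coefficientwise. We write $[n]=\{1,\dots,n\}$, $\N=\{0,1,\dots\}$, and $\epsilon_j$ for the $j$th unit vector.

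\subsection{Colorings and coinvariant rings}
Let $S_m\subset\C[x,y]$ be the space of forms of degree $m$. For $0\le c\le r-1$, put
\[
M_c:=\bigoplus_{b\ge0}S_{c+rb},\qquad \fm:=\bigoplus_{b\ge1}S_{rb}.
\]
A \emph{coloring} is a vector $\cc\in\{0,\dots,r-1\}^n$. The $\Z_r^n$-isotypic components of $\C[x_1,y_1,\dots,x_n,y_n]$ are the spaces $M_\cc:=M_{c_1}\otimes\dots\otimes M_{c_n}$. We give $x_a$ weight $q$ and $y_a$ weight $t$.

The ideal defining $R:=R^{(2,0)}_{\Z_r\wr\Sn}$ is generated by the power sums $p_h:=\sum_jh(x_j,y_j)$ with $h\in\fm$ \cite[Section 2.4]{BCJLR}. Hence
\[
R=\bigoplus_\cc R_\cc,\qquad R_\cc:=M_\cc\Big/\sum_{h\in\fm}p_hM_\cc .
\]
Irreducible characters are indexed as in \cite{BCJLR}. Thus $\llambda$ occurs only in the sum of those $R_\cc$ for which $\cc$ has $|\lambda^{(i)}|$ entries equal to $i$. A coloring is \emph{sparse} if, for each $c$, at most $2c+2$ of its entries are $\le c$.

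\begin{theorem}[Gordon \cite{Gor}]\label{thm:gordon}
The $\Bn$-module $R^{(2,0)}_{\Bn}$ has a quotient isomorphic to $\C[(\Z/(2n+1))^n]\otimes\det$.
\end{theorem}

The group $\Z_2$ acts on $\C[\Z/(2n+1)]$ with $n+1$ trivial and $n$ sign summands. So the component of color $\cc$ in Gordon's quotient has dimension $\prod_a(n+c_a)$, and by Schur--Weyl duality its multiplicities are the products in Theorem~\ref{thm:B}.

\subsection{The operator $\nabla$}
Let $\mathbf B$ and $\mathbf P$ be the tautological and Procesi bundles on the Hilbert scheme of $n$ points in $\operatorname{Spec}\C[u,v]$. We use the letters $u,v$ also for the weights of these variables.

\begin{theorem}[Haiman \cite{H01,H02}]\label{thm:haiman}
The bundles $\mathbf P\otimes\mathbf B^{\otimes l}$, $l\ge0$, have no higher cohomology. We have $H^0(\mathbf P)=\C[u_1,v_1,\dots,u_n,v_n]$, and $H^0(\mathbf P\otimes\mathbf B)$ is the coordinate ring of $\bigcup_j\{(u,v)=(u_j,v_j)\}\subset\C^{2n+2}$. Moreover,
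\begin{equation}\label{eq:AB}
\sum_k(-z)^k\grFrob H^0(\mathbf P\otimes\textstyle\bigwedge^k\mathbf B)=\nabla e_n\Big[\dfrac{\x(1-z)}{(1-u)(1-v)}\Big].
\end{equation}
\end{theorem}

Equation~\eqref{eq:AB} is Haiman's fixed point formula, summed using the Cauchy identity for the modified Macdonald polynomials and the evaluation $\widetilde H_\mu[1-z]=\prod_{(i,j)\in\mu}(1-zu^iv^j)$.

For $\bb\in\N^n$ and $j\in[n]$, define
\begin{equation}\label{eq:N}
N_\bb(j):=\{a>j:b_a=b_j\}\cup\{a<j:b_a=b_j-1\}.
\end{equation}
We have $e_n[\x/(1-u)]=\sum_kE_{n,k}/(u;u)_k$ for the Garsia--Haglund functions $E_{n,k}$ \cite{Hag}. By the compositional shuffle theorem \cite{CM}, $\langle\nabla E_{n,k},h_1^n\rangle$ counts parking functions with $k$ cars on the main diagonal, with weight $u^{\rm dinv}v^{\rm area}$. By the Haglund--Loehr schedule formula \cite[Chapter 5]{Hag}, those in which car $a$ lies on diagonal $b_a$ contribute $v^{|\bb|}[k]_u!\prod_{j:b_j>0}[\,|N_\bb(j)|\,]_u$. Together these give
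\begin{equation}\label{eq:schedule}
\langle\Phi_n,h_1^n\rangle=\frac1{(1-u)^n}\sum_{\bb\in\N^n}v^{|\bb|}\prod_{j:\,b_j>0}\big(1-u^{|N_\bb(j)|}\big).
\end{equation}

\subsection{Splines}
Let $B=\C[u_1,\dots,u_n]$ and $u_0=0$. Let $\Gamma$ be a graph on $[n]$ or on $\{0\}\cup[n]$, with some vertices designated as \emph{roots}. The vertex $0$, if present, is a root. A \emph{spline} is a tuple $(s_a)$ of elements of $B$, indexed by the vertices, such that $s_a=0$ for every root $a$ and $u_a-u_j$ divides $s_a-s_j$ for every edge $\{a,j\}$. Splines form a graded $B$-module $\Spl(\Gamma)$. For any tuple $s$, we write $\tau(s)$ for the sum of its entries.

Order the vertices so that the roots come first. For a non-root $j$, let $N(j)$ be its set of earlier neighbors, and put
\[
d_j:=|N(j)|,\qquad f_j:=\prod_{a\in N(j)}(u_j-u_a).
\]
If all entries of a spline before $s_j$ vanish, then $f_j$ divides $s_j$. So a graded submodule $L\subseteq\Spl(\Gamma)$ has a filtration whose $j$th subquotient is contained in $f_jB$, and
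\begin{equation}\label{eq:full}
\Hilb(L;u)\le\frac1{(1-u)^n}\sum_{j\text{ non-root}}u^{d_j}.
\end{equation}
We call $L$ \emph{full} if equality holds.

\begin{lemma}\label{lem:spline}
If $L$ is full, then $L=\Spl(\Gamma)$, the $j$th subquotient is $f_jB$, and the Koszul complex of $\tau:L\to B$ is a free resolution of $B/\tau L$. In particular,
\[
\Hilb(B/\tau L;u)=(1-u)^{-n}\prod_{j\text{ non-root}}(1-u^{d_j}).
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{eq:full}, applied to both $L$ and $\Spl(\Gamma)$. Hence $L$ is free, with one generator of degree $d_j$ for each non-root $j$.

Take a point of $\C^n$, and consider the subgraph formed by the edges $\{a,j\}$ with $u_a=u_j$ at that point. Suppose this subgraph has a connected component $K$ containing no root. Let $g$ be the product of the $u_a-u_j$ over the edges of $\Gamma$ leaving $K$. The tuple equal to $g$ on $K$ and $0$ elsewhere is a spline, and its image $|K|g$ does not vanish at the point.

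So on the zero locus of $\tau L$, each non-root coordinate equals the coordinate of some root. This locus therefore has codimension at least the rank of $L$, and the Koszul complex is a resolution.
\end{proof}

\section{Main results for wreath product groups}\label{sec:main}

We will identify $R_\cc$ with the global sections of a sheaf on $(\PP^1)^n$, and compute the Euler characteristic of that sheaf by localization. No assumption on $n$, $r$, or $\cc$ is made until Section~\ref{ss:vanish}.

\subsection{The module of relations}
Let $\Sigma:=\operatorname{Spec}_{\PP^1}\bigoplus_{b\ge0}\OO(rb)$, the minimal resolution of $\C^2/\Z_r$ when $r\ge2$. Write $\OO(m)$ also for the pullback of $\OO_{\PP^1}(m)$ to $\Sigma$. Then
\[
H^i(\Sigma,\OO(m))=\bigoplus_{b\ge0}H^i(\PP^1,\OO(m+rb)).
\]
In particular $H^0(\OO(c))=M_c$ for $0\le c<r$, $H^0(\OO(r))=\fm$, and $H^1(\OO(m))=0$ for $m\ge-1$. For every integer $m$,
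\begin{equation}\label{eq:chi}
\chi(\Sigma,\OO(m))=\frac{q^m}{(1-t/q)(1-q^r)}+\frac{t^m}{(1-q/t)(1-t^r)} .
\end{equation}

In $\Sigma^n\times\Sigma$, with coordinates $(z_1,\dots,z_n,z)$, let $Z$ be the reduced union of the graphs $\{z=z_j\}$. Define
\[
P_\cc:=H^0(Z,\OO(\cc,r)).
\]
Restriction to the $n$ graphs embeds $P_\cc$ in $M_\cc^{\oplus n}$. Let $P_\cc^\circ\subseteq P_\cc$ be the image of $H^0(\Sigma^n\times\Sigma,\OO(\cc,r))=M_\cc\otimes\fm$. The element $f\otimes h$ maps to the tuple $(h(x_j,y_j)f)_j$, whose sum is $p_hf$. Therefore
\begin{equation}\label{eq:RP}
R_\cc=M_\cc/\tau P^\circ_\cc .
\end{equation}
Put $D_\cc:=P_\cc/P^\circ_\cc$ and $H_a:=\Hilb(M_{c_a};q,t)$, and let
\[
\Delta_q:=\prod_aH_a-\prod_a(H_a-q^{c_a}),\qquad \Delta_t:=\prod_aH_a-\prod_a(H_a-t^{c_a}).
\]

\begin{lemma}\label{lem:relations}
If at most $r+1$ entries of $\cc$ are nonzero, then $D_\cc=0$. For every $\cc$,
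\begin{equation}\label{eq:HilbP}
\Hilb(P_\cc;q,t)=\frac{q^r\Delta_q}{(1-t/q)(1-q^r)}+\frac{t^r\Delta_t}{(1-q/t)(1-t^r)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cK_c$ be the kernel of the surjection $M_c\otimes\OO_\Sigma\to\OO(c)$. The subspace $S_c$ already generates $\OO(c)$, with kernel $\OO(-1)^{\oplus c}$. Since $H^1(\OO(-1))=0$, the sheaf $\cK_c$ is the direct sum of $\OO(-1)^{\oplus c}$ and a trivial bundle. It is also the derived pushforward, to the second factor of $\Sigma\times\Sigma$, of the ideal of the diagonal twisted by $\OO(c,0)$.

In suitable local coordinates, the ideals of the $n$ graphs involve disjoint sets of variables. So the ideal of $Z$ is their tensor product over the last factor $\Sigma$, over which they are flat. By the K\"unneth formula, its twist by $\OO(\cc,0)$ pushes forward to $\cK_\cc:=\bigotimes_a\cK_{c_a}$. We obtain an exact sequence
\begin{equation}\label{eq:LES}
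0\to H^0(\cK_\cc(r))\to M_\cc\otimes\fm\to P_\cc\to H^1(\cK_\cc(r))\to0 .
\end{equation}
If $\cc$ has $\ell$ nonzero entries, then $\cK_\cc(r)$ is a sum of line bundles $\OO(m)$ with $m\ge r-\ell$. This proves the first claim. The second follows from \eqref{eq:LES} and \eqref{eq:chi}, since the equivariant class of $\cK_{c_a}$ is $H_a-[\OO(c_a)]$.
\end{proof}

\subsection{Leading terms in an affine chart}
Over the chart $x\ne0$ we have $\Sigma=\operatorname{Spec}\C[u,v]$, with $u=y/x$ and $v=x^r$. The local version of $P_\cc$ is
\[
L:=\big\{\big(v_j\,\phi(u_j,v_j)\big)_{j\in[n]}\;:\;\phi\in B[v_1,\dots,v_n][u,v]\big\}\subset B[v_1,\dots,v_n]^{\oplus n}.
\]
Put $V_n:=B[v_1,\dots,v_n]/\tau L$.

Fix real numbers $0<\delta_1<\dots<\delta_n<1$. For $\bb\in\N^n$, put $\pi_a:=b_a-\delta_a$. Let $\Gamma_\bb$ be the graph on $[n]$ in which $a$ and $j$ are adjacent when $|\pi_a-\pi_j|<1$, and whose roots are the vertices with $b_a=0$. Order its vertices by increasing $\pi_a$. The earlier neighbors of $j$ then form the set $N_\bb(j)$ of \eqref{eq:N}.

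Order the monomials $v^\bb$ by the value of $\sum_a\pi_a^2$, breaking ties arbitrarily. Let $\gr_\bb L\subseteq B^{\oplus n}$ consist of the coefficients of $v^\bb$ in those elements of $L$ which involve no larger monomial. Define $\gr_\bb(\tau L)\subseteq B$ in the same way.

\begin{lemma}\label{lem:leading}
For each $\bb$, the module $\gr_\bb L$ is a full submodule of $\Spl(\Gamma_\bb)$.
\end{lemma}

\begin{proof}
Let $(\phi_j)\in L$ involve no monomial larger than $v^\bb$, and let $s_j$ be the coefficient of $v^\bb$ in $\phi_j$. Since $v_j$ divides $\phi_j$, we have $s_j=0$ for each root $j$. Let $\{a,j\}$ be an edge. For an integer $m\neq0$, adding $m(\epsilon_a-\epsilon_j)$ to $\bb$ increases $\sum\pi^2$ by $2m(\pi_a-\pi_j)+2m^2>0$. So no other monomial on this line occurs. As $\phi_a-\phi_j$ lies in the ideal $(u_a-u_j,v_a-v_j)$, it follows that $u_a-u_j$ divides $s_a-s_j$. Thus $\gr_\bb L\subseteq\Spl(\Gamma_\bb)$.

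By \eqref{eq:full},
\begin{equation}\label{eq:localbound}
\Hilb(L;u,v)\le\frac1{(1-u)^n}\sum_{j}\ \sum_{\bb:\,b_j>0}v^{|\bb|}u^{|N_\bb(j)|},
\end{equation}
and it suffices to show that this is an equality. Put $\mu=(1-u)(1-v)$. Up to a shift by $v$, the module $L$ is the quotient of a polynomial ring in $2n+2$ variables by $\prod_a(u-u_a,v-v_a)$. So the left side is $v(1-(1-\mu)^n)/\mu^{n+1}$.

On the right side, fix $j$ and $b_j=m+1$, and sum over the other entries of $\bb$. Each $a<j$ contributes $(1-\mu v^m)/(1-v)$, and each $a>j$ contributes $(1-\mu v^{m+1})/(1-v)$. Summing the geometric progression in $j$ gives
\[
\frac v{\mu^{n+1}}\sum_{m\ge0}\big((1-\mu v^{m+1})^n-(1-\mu v^m)^n\big).
\]
This telescopes to the left side.
\end{proof}

\begin{proposition}\label{prop:local}
We have $\grFrob(V_n;u,v)=\Phi_n$, and $\gr_\bb(\tau L)=\tau(\gr_\bb L)$ for every $\bb$.
\end{proposition}

\begin{proof}
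Consider the map $\mathbf B\to\OO$, $f\mapsto\operatorname{tr}(vf)$, on the Hilbert scheme. On its zero locus the subscheme is supported on the line $v=0$. This locus has dimension at most $n$, because a punctual Hilbert scheme of length $m$ has dimension $m-1$. Hence the Koszul complex $\bigwedge^\bullet\mathbf B$ is a resolution.

Tensor it with $\mathbf P$. All terms are acyclic by Theorem~\ref{thm:haiman}, so the complex of global sections is a resolution of its zeroth homology, which is $V_n$. Setting $z=v$ in \eqref{eq:AB} proves the first claim.

Clearly $\gr_\bb(\tau L)\supseteq\tau(\gr_\bb L)$. By Lemmas~\ref{lem:spline} and~\ref{lem:leading}, the sum over $\bb$ of $v^{|\bb|}\Hilb(B/\tau\gr_\bb L)$ is the right side of \eqref{eq:schedule}. This equals $\Hilb(V_n)$ by the first claim, so every inclusion is an equality.
\end{proof}

\subsection{A sheaf on $(\PP^1)^n$}\label{ss:sheaf}
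Let $Y=(\PP^1)^n$. Let $\cA=\bigoplus_{\bb\in\N^n}\OO(r\bb)$ be the pushforward of $\OO_{\Sigma^n}$ to $Y$, and let $\cP\subset\cA^{\oplus n}$ be the pushforward of $\OO_Z(\mathbf 0,r)$. Put
\[
\cI:=\tau\cP,\qquad \cV:=\cA/\cI .
\]
These sheaves are graded by $|\bb|$, which we call the \emph{level}, and are equivariant for $GL_2\times\Sn$. We have $H^0(\cA(\cc))=M_\cc$ and $H^0(\cP(\cc))=P_\cc$.

The order on $\N^n$ filters these sheaves, with subquotients $\cP_\bb$, $\cI_\bb$, and $\cV_\bb$. The $GL_2$-translates of the chart $x_1\cdots x_n\ne0$ cover $Y$, and the filtrations are $GL_2$-stable. So Lemmas~\ref{lem:spline} and~\ref{lem:leading} and Proposition~\ref{prop:local} give the following. Let $\Delta_{aj}\subset Y$ be the diagonal, a divisor of degree $\epsilon_a+\epsilon_j$, and let $E_j:=\sum_{a\in N_\bb(j)}\Delta_{aj}$.
\begin{enumerate}
\item[(i)] The bundle $\cP_\bb$ has a filtration by the line bundles $\OO(r\bb)(-E_j)$ with $b_j>0$.
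\item[(ii)] We have $\cI_\bb=\tau\cP_\bb$, and $\cV_\bb$ is resolved by a Koszul complex. Its $k$th term $\mathcal C_k$ has a filtration by the line bundles $\OO(r\bb)(-\sum_{j\in K}E_j)$, where $K$ runs over the $k$-element subsets of $\{j:b_j>0\}$. Here $\mathcal C_1=\cP_\bb$.
\end{enumerate}
Only finitely many $\cV_\bb$ are nonzero, so $\cV$ is coherent.

\begin{proposition}\label{prop:euler}
For all $n$ and $r$, the Frobenius series of the virtual $\Z_r\wr\Sn$-module $\sum_\cc\chi(Y,\cV(\cc))$ is $\mathcal F_{n,r}$.
\end{proposition}

\begin{proof}
Push $\bigoplus_\cc\cV(\cc)$ forward to $Y/\Sn=\PP^n$, and apply the fixed point formula \cite[Chapter 5]{CG} for the diagonal torus of $GL_2$ to each isotypic summand. There is one fixed point for each $0\le m\le n$. Above it lies the $\Sn$-orbit of the point with $m$ coordinates at $[1:0]$ and $n-m$ at $[0:1]$.

Near that point, the graphs belonging to the two groups of coordinates are disjoint. So $\cP$ splits, and $\cV$ is locally $V_m\boxtimes V_{n-m}$. At $[1:0]$ the variables $u,v$ have weights $t/q,q^r$, and $\OO(i)$ is generated by $x^i$, of weight $q^i$. By Proposition~\ref{prop:local}, the first group contributes $\Phi_m[\sum_iq^i\x^{(i)};t/q,q^r]$. The second contributes the same expression with $q,t$ exchanged and $m$ replaced by $n-m$. Induction multiplies Frobenius series, and we obtain \eqref{eq:F}.
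\end{proof}

\subsection{Vanishing of cohomology}\label{ss:vanish}

\begin{lemma}\label{lem:vanish}
Let $n\le r+1$, and let $\cc$ be a sparse coloring with $c_1\ge\dots\ge c_n$. Then for every $\bb$, we have $H^m(Y,\mathcal C_k(\cc))=0$ whenever $m\ge\max(1,k-1)$.
\end{lemma}

\begin{proof}
By (ii), it suffices to treat the line bundle $\OO(\cc+r\bb)(-\sum_{j\in K}E_j)$ with $|K|=k$. It has cohomology in degree $m$ only if exactly $m$ of its $n$ degrees are at most $-2$. Assume this holds with $m\ge1$.

Each diagonal occurs at most once in $\sum_jE_j$. So if $b_a>0$, the degree in position $a$ is at least $r-(n-1)\ge0$. If $b_a=0$ and $a\in N_\bb(j)$ with $j\in K$, then $j>a$. So in this case the degree is at least $c_a-|\{j\in K:j>a\}|$.

Let $a$ be the smallest position with degree at most $-2$. The set $\{a,\dots,n\}$ contains all $m$ such positions, none of which lies in $K$. It also contains at least $c_a+2$ elements of $K$. All of its elements have color at most $c_a$, so sparseness gives $m+c_a+2\le2c_a+2$. Hence $m\le c_a\le k-2$.
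\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:euler}, it is enough to prove the following for every sparse $\cc$: the natural map $R_\cc\to H^0(Y,\cV(\cc))$ is an isomorphism, and $\cV(\cc)$ has no higher cohomology. By symmetry we may assume that $\cc$ is weakly decreasing.

Break the exact sequence $\dots\to\mathcal C_2\to\mathcal C_1\to\cI_\bb\to0$ into short exact sequences and apply Lemma~\ref{lem:vanish}. We find that $\cP_\bb(\cc)$ and $\cI_\bb(\cc)$ have no higher cohomology, and that $H^0(\cP_\bb(\cc))\to H^0(\cI_\bb(\cc))$ is surjective.

The filtrations are finite in each level. So $\cI(\cc)$ has no higher cohomology, and $H^0(\cI(\cc))=\tau P_\cc$. Since $\cA(\cc)$ has no higher cohomology either, the same holds for $\cV(\cc)$, and $H^0(\cV(\cc))=M_\cc/\tau P_\cc$. Finally, $P_\cc=P_\cc^\circ$ by Lemma~\ref{lem:relations}, so this quotient is $R_\cc$ by \eqref{eq:RP}.
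\end{proof}

\section{The hyperoctahedral group}\label{sec:B}

Now let $r=2$, with $n$ arbitrary. In this case a different filtration avoids the cohomology of $Y$ altogether.

Put $w=xy$. Let $e_m=x^m$ for $m\ge0$ and $e_m=y^{-m}$ for $m<0$, and let $\omega_m$ be the weight of $e_m$. Then $M_\cc$ is free over $\C[w_1,\dots,w_n]$, with basis $e_\mm=e_{m_1}\otimes\dots\otimes e_{m_n}$ for $\mm\in\Z^n$ with $\mm\equiv\cc\pmod2$. We use splines in the variables $w_a$, each of weight $qt$.

For such an $\mm$, put $\pi_a:=m_a+\delta_a$, with $\delta_a$ as before. Let $\Gamma_\mm$ be the intersection graph of the intervals
\[
I_0=[0,1],\qquad I_a=[\pi_a-1,\pi_a+1]\quad(a\in[n]),
\]
with $0$ as its only root. Thus $a,j\in[n]$ are adjacent when $|\pi_a-\pi_j|<2$, and $j$ is adjacent to $0$ when $|m_j|\le1$. Order the vertices as follows: first $0$, then those with $m_a\ge0$ by increasing $\pi_a$, then the rest by decreasing $\pi_a$. Let $d_j(\mm)$ be the number of earlier neighbors of $j$, and define
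\[
T_\cc:=\sum_{\mm\equiv\cc}\ \prod_{j=1}^n\omega_{m_j}\,[d_j(\mm)]_{qt},\qquad\text{where }[d]_{qt}=\frac{1-(qt)^d}{1-qt}.
\]

\begin{theorem}\label{thm:Bfull}
For every $\cc\in\{0,1\}^n$,
\[
\prod_a(n+c_a)\le\dim R_\cc\le\prod_a(n+c_a)+\dim\Big(D_\cc\Big/\sum_{h\in\fm}p_hD_\cc\Big).
\]
If at most three entries of $\cc$ equal $1$, then $\dim R_\cc=\prod_a(n+c_a)$ and $\Hilb(R_\cc;q,t)=T_\cc$.
\end{theorem}

\begin{lemma}\label{lem:Bupper}
We have $\Hilb(M_\cc/\tau P_\cc;q,t)\le T_\cc$.
\end{lemma}

\begin{proof}
Order the $e_\mm$ by $\sum_a\pi_a^2$, breaking ties arbitrarily, and define $\gr_\mm P_\cc$ as before.

\emph{Step 1: leading coefficients are splines.} Let $(\phi_j)\in P_\cc$ involve no basis element larger than $e_\mm$. Let $s_j$ be the coefficient of $e_\mm$ in $\phi_j$. Every term of $\phi_j$ has degree at least $2$ in $(x_j,y_j)$, so $w_j$ divides $s_j$ when $|m_j|\le1$.

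For $a,j\in[n]$, the polynomials $\phi_a$ and $\phi_j$ agree on the locus $(x_a,y_a)=(x_j,y_j)$. On this locus, $e_{m_a}e_{m_j}$ becomes a power of $w_j$ times $e_{m_a+m_j}$. This gives one relation for each line $\mm+2\Z(\epsilon_a-\epsilon_j)$. If $|\pi_a-\pi_j|<2$, then $\mm$ is the unique minimum of $\sum\pi^2$ on its line, so the relation says that $w_a-w_j$ divides $s_a-s_j$. Hence $\gr_\mm P_\cc\subseteq\Spl(\Gamma_\mm)$.

\emph{Step 2: these submodules are full.} By \eqref{eq:full},
\[
\Hilb(P_\cc)\le U:=\frac1{(1-qt)^n}\sum_j\sum_\mm\omega_{m_1}\cdots\omega_{m_n}(qt)^{d_j(\mm)},
\]
and we must show that equality holds. Fix $j$ and $m_j=m$. For $a\ne j$, at most one value $m'$ of $m_a$ makes $a$ an earlier neighbor of $j$. Summing over $m_a$ and dividing by $1-qt$ gives $H_a-\omega_{m'}$, or $H_a$ if there is no such value. Let $\Pi_{j,m}$ be the product of these factors over $a\ne j$. Then
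\[
(1-qt)U=qt\sum_{j,\,|m|\le1}\omega_m\Pi_{j,m}+\sum_{j,\,|m|\ge2}\omega_m\Pi_{j,m}.
\]

Pass through the pairs $(j,m)$ with $m\ge0$ by increasing $m+\delta_j$. Keep a running product of $n$ factors, initially $\prod_aH_a$, and at $(j,m)$ replace the $j$th factor by $H_j-\omega_m$. The product changes by $-\omega_m\Pi_{j,m}$ if $m\le1$, and by $(q^{-2}-1)\omega_m\Pi_{j,m}$ if $m\ge2$. After the pairs with $m\le1$ it equals $\prod_aH_a-\Delta_q$, and in the limit it returns to $\prod_aH_a$. Hence
\[
\sum_{j,\ m\in\{0,1\}}\omega_m\Pi_{j,m}=\Delta_q,\qquad\sum_{j,\ m\ge2}\omega_m\Pi_{j,m}=\frac{q^2\Delta_q}{1-q^2}.
\]
Next start from $\prod_a(H_a-q^{c_a})$ and pass through the pairs with $m<0$ by decreasing $m+\delta_j$. The product now changes by $(\omega_{m+2}-\omega_m)\Pi_{j,m}$, and after the pairs with $m=-1$ it equals $\prod_aH_a-\Delta_t$. Hence
\[
\sum_{j:\,c_j=1}\Pi_{j,-1}=\frac{\Delta_q-\Delta_t}{q-t},\qquad\sum_{j,\ m\le-2}\omega_m\Pi_{j,m}=\frac{t^2\Delta_t}{1-t^2}.
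\]
Adding the four contributions gives
\begin{align*}
(1-qt)U&=\Big(qt+\frac{q^2}{1-q^2}+\frac{qt^2}{q-t}\Big)\Delta_q+\Big(\frac{t^2}{1-t^2}-\frac{qt^2}{q-t}\Big)\Delta_t\\
&=(1-qt)\Big(\frac{q^3\Delta_q}{(q-t)(1-q^2)}+\frac{t^3\Delta_t}{(t-q)(1-t^2)}\Big).
\end{align*}
By \eqref{eq:HilbP}, $U=\Hilb(P_\cc)$. So every $\gr_\mm P_\cc$ is full.

Since $\gr_\mm(\tau P_\cc)\supseteq\tau(\gr_\mm P_\cc)$, Lemma~\ref{lem:spline} gives the stated bound.
\end{proof}

\begin{lemma}\label{lem:count}
At $q=t=1$, we have $T_\cc=\prod_a(n+c_a)$.
\end{lemma}

\begin{proof}
In our vertex order, the earlier neighbors of each vertex form a clique. So $\Gamma_\mm$ has chromatic polynomial $z\prod_j(z-d_j(\mm))$. The order by left endpoints of the intervals has the same property, so we may use it to compute $\prod_jd_j(\mm)$. This product therefore counts the rooted trees on $\{0,\dots,n\}$, with arbitrary root, in which the left endpoint of each child's interval lies in its parent's interval.

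Now fix a rooted tree and count the compatible $\mm$.
\begin{itemize}
\item If $p\in[n]$ is the parent of $a\in[n]$, the condition is $0<\pi_a-\pi_p<2$. This determines $m_a-m_p$, whose parity is prescribed.
\item If $p$ is the parent of $0$, the condition is $m_p\in\{-1,0\}$. This determines $m_p$.
\item If $0$ is the parent of $a$, the condition is $m_a=1$. This requires $c_a=1$.
\end{itemize}
So $T_\cc(1,1)$ is the number of rooted trees in which every child of $0$ has color $1$.

By the matrix-tree theorem, this is the sum of the principal $n\times n$ minors of the Laplacian $\Lambda$ given by
\[
(\Lambda f)(a)=\sum_{p=1}^n\big(f(a)-f(p)\big)+c_a\big(f(a)-f(0)\big),\qquad c_0:=0 .
\]
The operator $\Lambda$ kills constants. Modulo constants we may take $f(0)=0$, and then $\Lambda$ multiplies $f(a)$ by $n+c_a$. So its eigenvalues are $0,n+c_1,\dots,n+c_n$, and the lemma follows.
\end{proof}

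\begin{proof}[Proof of Theorems~\ref{thm:Bfull} and~\ref{thm:B}]
The lower bound is Theorem~\ref{thm:gordon}. By \eqref{eq:RP}, $R_\cc$ surjects onto $M_\cc/\tau P_\cc$ with kernel $\tau P_\cc/\tau P_\cc^\circ$. This kernel is a quotient of $D_\cc$ and is killed by every $p_h$. Lemmas~\ref{lem:Bupper} and~\ref{lem:count} now give the upper bound.

If at most three entries of $\cc$ equal $1$, then $D_\cc=0$ by Lemma~\ref{lem:relations}, and the two bounds agree. Hence Lemma~\ref{lem:Bupper} is an equality, and Gordon's surjection is injective on $R_\cc$.
\end{proof}

\begin{example}
For $n\le3$, Theorem~\ref{thm:Bfull} describes the whole ring. For $n=4$, the only remaining coloring is $\cc=(1,1,1,1)$. By \eqref{eq:LES}, $D_\cc\cong H^1(\Sigma,\OO(-2))$ is one-dimensional. So $\dim R^{(2,0)}_{\mathfrak B_4}\le9^4+1$, and this is the value that Haiman found by computer.
\end{example}

\section{The Hilbert series and the limits of the formula}\label{sec:limits}

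We return to general $r$. A \emph{forest} is a pair $(\bb,p)$, where $\bb\in\N^n$ and $p$ assigns a parent $p(j)\in N_\bb(j)$ to each $j$ with $b_j>0$. Its trees are rooted at the vertices with $b_a=0$. A \emph{skip} is a pair $(j,a)$ with $b_j>0$, $a\in N_\bb(j)$, and $a<p(j)$. For a tree $T$ of the forest, let $\deg T$ be $\sum_{a\in T}(c_a+rb_a)$ minus the number of entries of skips lying in $T$, counted with multiplicity.

\begin{corollary}\label{cor:forest}
If $n\le r+1$ and $\cc$ is sparse, then
\[
\Hilb(R_\cc;q,t)=\sum_{(\bb,p)}(qt)^{\#\text{skips}}\prod_T\frac{q^{\deg T+1}-t^{\deg T+1}}{q-t}.
\]
\end{corollary}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, the left side is $\sum_\bb\chi(\cV_\bb(\cc))$. By (ii) in Section~\ref{ss:sheaf}, the equivariant class of $\cV_\bb(\cc)$ is $[\OO(\cc+r\bb)]\prod_{j:b_j>0}(1-[\OO(-E_j)])$. Expand each factor as
\[
1-[\OO(-E_j)]=\sum_{p\in N_\bb(j)}[\OO_{\Delta_{pj}}]\prod_{a\in N_\bb(j),\ a<p}[\OO(-\Delta_{aj})],
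\]
and use $[\OO(-\Delta_{aj})]=qt\,[\OO(-\epsilon_a-\epsilon_j)]$. The diagonals of a forest meet transversally in a product of projective lines, one for each tree $T$. The remaining line bundle has degree $\deg T$ on the corresponding factor.
\end{proof}

\begin{example}
For $r=2$ and $\cc=(1,1,1)$, the vectors $\bb=000$, $010$, $001$, $011$, $101$, $012$ contribute $8$, $10$, $14$, $14$, $8$, $10$ at $q=t=1$. The total is $64=4^3$, in agreement with Theorem~\ref{thm:Bfull}.
\end{example}

Neither hypothesis of Theorem~\ref{thm:main} can be relaxed by raising its bound.

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Let $r\ge2$ and $n\ge r+2$. If $\cc$ has no zero entry, then $\Hilb(R_\cc)\ne\chi(Y,\cV(\cc))$. In particular, Theorem~\ref{thm:main} fails for some sparse $\llambda$ when $n=r+2$.
\item[(b)] Fix $c\ge0$ and $n=2c+3$, and let $\lambda^{(c)}=(1^n)$ with the other components empty. For all large $r$, the conclusion of Theorem~\ref{thm:main} fails for $\llambda$.
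\end{enumerate}
\end{proposition}

\begin{proof}
(a) We compare the parts of level one. The relations of $R_\cc$ in this level span a space of dimension at most $(r+1)\prod_a(c_a+1)$. In level one, $\tau$ is injective on $\cP$, and $\cP(\cc)$ is the pushforward of $\OO(\cc,r)$ from a divisor of degree $(1,\dots,1,n)$ in $Y\times\PP^1$. Its Euler characteristic is
\[
(r+1)\prod_a(c_a+1)+(n-r-1)\prod_ac_a .
\]
So in level one, $\dim R_\cc$ exceeds $\chi(\cV(\cc))$ by at least $(n-r-1)\prod_ac_a>0$. When $n=r+2$, the coloring $(r-1,\dots,r-1)$ is sparse.

(b) The multiplicity space of $\llambda$ in $R$ is a quotient of $\bigwedge^nM_c$. Since $\dim S_c=c+1$, the lowest nonzero level of $\bigwedge^nM_c$ is $c+2$. There it equals $\bigwedge^{c+1}S_c\otimes\bigwedge^{c+2}S_{c+r}$, and no relations occur. So the multiplicity in this level is $\binom{c+r+1}{c+2}$.

On the other hand, $\cV_\bb=\mathcal G_\bb\otimes\OO(r\bb)$, where $\mathcal G_\bb$ is defined by the splines on $\Gamma_\bb$ and does not depend on $r$. If $\bb$ has $n_0$ zero entries, the support of $\mathcal G_\bb$ has dimension at most $n_0$. Its image in the $n-n_0$ factors with $b_j>0$ thus has dimension at most $\min(n_0,n-n_0)\le c+1$. By the Leray spectral sequence, every cohomology group of $\cV_\bb(c,\dots,c)$ has dimension $O(r^{c+1})$. By Proposition~\ref{prop:euler}, the multiplicity predicted by $\mathcal F_{n,r}$ is $O(r^{c+1})$ as well.
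\end{proof}

We close with an obstruction to formulas for more sets of variables. Let $A_b$ be the space of forms of degree $rb$ in $k$ variables, and put $N_b=\dim A_b$. Let $\beta_{i,j}$ be the graded Betti numbers of the Veronese ring $A=\bigoplus_bA_b$ over $\operatorname{Sym}(A_1)$.

\begin{proposition}\label{prop:ver}
For $n\ge2$, the multiplicity of $((1^n),\varnothing,\dots,\varnothing)$ in the part of total degree $rn$ of $R^{(k,0)}_{\Z_r\wr\Sn}$ is
\[
\beta_{n-1,n}+\binom{N_1}{n}-N_1\binom{N_1}{n-1}+N_2\binom{N_1}{n-2}.
\]
\end{proposition}

\begin{proof}
The multiplicity space is $\bigwedge^nA$ modulo the action of the power sums. The space $\bigwedge^nA$ vanishes below level $n-1$. In level $n-1$ it is $1\wedge\bigwedge^{n-1}A_1$, and in level $n$ it is $\bigwedge^nA_1\oplus(\bigwedge^{n-2}A_1\otimes A_2)$. For $h\in A_1$, the power sum $p_h$ sends $1\wedge\eta$ to $h\wedge\eta$ in the first summand. In the second summand it gives, up to sign, the image of $\eta\otimes h$ under the last map of the Koszul complex
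\[
\textstyle\bigwedge^nA_1\hookrightarrow\bigwedge^{n-1}A_1\otimes A_1\xrightarrow{\ \partial\ }\bigwedge^{n-2}A_1\otimes A_2 .
\]
The embedded copy of $\bigwedge^nA_1$ is killed by $\partial$ and maps isomorphically onto the first summand. So the multiplicity is $\dim\operatorname{coker}\partial$. The middle homology of the complex has dimension $\beta_{n-1,n}$, and the formula follows by counting dimensions.
\end{proof}

For $k=3$, these are the linear syzygies of the Veronese surfaces, for which we know of no general formula; see \cite{BEGY}.

\end{document}
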